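# The r-index without rank or predecessor search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagie, Navarro and Prezza showed that a text whose Burrows–Wheeler transform has $r$ runs can be indexed in $O(r)$ words, with log-logarithmic time per pattern letter and per occurrence. With a log-logarithmic factor more space, they obtained optimal time. We give a short, elementary proof of one statement that contains both results: $O(r)$ words suffice to count in $O(m)$ time and to locate each occurrence in $O(1)$ time, over any integer alphabet. The proof has three lemmas, and the only result it imports is perfect hashing.

## 1. Introduction

Let $T$ be a text of length $n$ over the alphabet $[1..\sigma]$, and let its Burrows–Wheeler transform (BWT) have $r$ runs. A query is a pattern $P$ of length $m\ge1$, with $occ$ occurrences in $T$. We use the word RAM with $w=\Omega(\log n)$ bits per word, where a letter fits in a word. Put $\lambda=\log\log_w(\sigma+n/r)$. As usual, such factors are taken to be at least 1.

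### Known results

The main theorem of Gagie, Navarro and Prezza [1, Theorems 1 and 2] has two parts.

- **(a)** In $O(r)$ words, one can count in $O(m\lambda)$ time and then locate in $O(occ\cdot\log\log_w(n/r))$ time.
- **(b)** For every $s\ge1$, in $O(rs)$ words, one can count in $O(m+m\lambda/s)$ time and then locate in $O(occ\cdot(1+\log\log_w(n/r)/s))$ time. In particular, $O(r\lambda)$ words give the optimal times $O(m)$ and $O(occ)$.

Two later papers improved parts of the proof. Bannai, Gagie and I [2] simplified the "toehold lemma" of Policriti and Prezza [3], which finds one occurrence. Nishimoto and Tabei [4] introduced the *move structure*, which gives $O(m\log\log_w\sigma+occ)$ time in $O(r)$ words. This is optimal for polylogarithmic alphabets.

All these time bounds rest on the optimal rank or predecessor structures in [5]. For general alphabets, the only proof of (b) that I know is still the original one. It builds a second index on a text whose letters are the length-$s$ substrings of $T$.

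### What is new

**Theorem 1.** *The text $T$ can be stored in $O(r)$ words so that, given $P$, we can compute $occ$ in $O(m)$ time and then report the occurrences in $O(1)$ time each. The bounds are worst-case, with constants independent of $\sigma$.*

Theorem 1 implies (a), (b) for every $s$, and the counting and locating bounds of [4]. To my knowledge it is new for general alphabets.

The stronger statement has the more elementary proof because we do not try to make every step of backward search fast. A step can be done by scanning the run boundaries in the current interval. Strings of equal length have disjoint intervals, so scanning is cheap on average. A harmonic sum then shows that, once answers are stored for $O(r)$ *checkpoint* strings, every pattern is cheap to finish from its last checkpoint.

| Task | Simplest previous proof | This proof |
|---|---|---|
| Constant time per occurrence | Iterated interval splitting, with a bound on the number of splits [4] | An explicit formula (Lemma 2) |
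| A backward step | Optimal rank or predecessor structures [5] | Bit masks or a trie descent (Lemma 3) |
| Counting in $O(m)$ time | A second text and its index; lemmas on its suffix order and runs, on primary occurrences and on distinct substrings; an alphabet reduction [1, §4] | Checkpoints (Lemma 4) |

If one wants only (a) and takes the structures of [5] for free, the argument of [1, 2] is shorter than ours. The simplification claimed here is for the whole theorem, and for (a) once those structures are counted as part of its proof.

Section 7, which is not needed for Theorem 1, also recovers the packed variant [1, Theorem 3] in less space. We do not treat the separate results of [1] on random access, suffix trees and construction time.

**Credit.** Backward search is due to Ferragina and Manzini [6]. Carrying a text position through it comes from [3, 2]. The permutation $\phi$ is from [7], and its use for locating is from [1]. Lemma 2 is the theorem of [4] with a new proof. Scanning runs is common in implementations [8], blind trie search goes back to [9], and bottom-up tree partitioning is classical [10]. Precomputed answers for expensive patterns are used for other counting problems in [11], and precomputed shortcuts for backward search appear in [12]. The new ingredients are the formula in Lemma 2, the checkpoint bound in Lemma 4, and its combination with Lemma 3.

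**The imported result** is the static dictionary of Fredman, Komlós and Szemerédi [13]: *any $t$ keys of $O(1)$ words, each with $O(1)$ words of data, can be stored in $O(t)$ words with $O(1)$ worst-case lookup time.*

A compact trie on $t$ strings has $O(t)$ nodes. We always keep its edges in a dictionary, keyed by the parent node and the first letter of the edge.

## 2. Notation and three standard facts

Write $T=T[0..n-1]$. As in [1], the last letter is a terminator $\#$ that is smallest and occurs nowhere else. Read $T$ cyclically and sort the $n$ infinite strings $T[i]T[i+1]\cdots$. They are distinct, and they sort in the same order as the suffixes of $T$.

For each *row* $p\in\{0,\dots,n-1\}$, let $R_p$ be the string of rank $p$, and let $SA[p]$ be its starting position. The *letter* of row $p$ is $L[p]=T[SA[p]-1]$. Thus $L$ is the BWT, and a *run* is a maximal interval of rows with the same letter.

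Define a permutation $LF$ of the rows and a permutation $\phi$ of the positions by

$$SA[LF(p)]=SA[p]-1,\qquad \phi(SA[p])=SA[p-1],$$

with subtraction modulo $n$.

Let $I(X)$ be the interval of rows $p$ such that $X$ is a prefix of $R_p$. If $m>n$, or if $P$ has $\#$ before its last letter, we answer $occ=0$ at once. Otherwise the occurrences of $P$ are exactly the positions $SA[p]$ with $p\in I(P)$.

Since $R_{LF(p)}=L[p]\,R_p$, the map $LF$ sorts the rows by the pair $(L[p],p)$. This gives the first two facts.

**(F1)** If no row of $I(X)$ has letter $c$, then $I(cX)$ is empty. Otherwise $I(cX)=[LF(a'),LF(b')]$, where $a'$ and $b'$ are the first and last such rows.

**(F2)** If $p$ does not start a run, then $LF(p)=LF(p-1)+1$.

**(F3)** If $p$ does not start a run and $i=SA[p]$, then $i>0$ and $\phi(i)=\phi(i-1)+1$.

To see (F3), note that the repeated letter $L[p-1]=L[p]$ is not $\#$. So $SA[p-1]$ and $SA[p]$ are positive, and (F2) gives

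$$\phi(i-1)=SA[LF(p)-1]=SA[LF(p-1)]=SA[p-1]-1=\phi(i)-1.$$

## 3. Applying $LF$ and $\phi$ in constant time

Suppose $\{0,\dots,n-1\}$ is cut into intervals, called *blocks* and numbered from left to right. The *pointer* to $x$ is the pair consisting of $x$ and the number of its block.

**Lemma 2.** *Let $\pi$ be a permutation of $\{0,\dots,n-1\}$. Let $B$ be a subset containing $0$ such that $\pi(x)=\pi(x-1)+1$ for all $x\notin B$. There is a partition into at most $2|B|$ blocks, with every point of $B$ starting a block, such that a table of $O(|B|)$ words turns the pointer to $x$ into the pointer to $\pi(x)$ in $O(1)$ time.*

*Proof.* Let $\mu(x)=2^{-j}$, where $j\ge0$ is least with $\pi^j(x)\in B$. Let $\mu(x)=0$ if there is no such $j$. Each value of $j$ arises for at most $|B|$ points, so $\sum_x\mu(x)\le2|B|$. Put

$$M(x)=\mu(0)+\dots+\mu(x),\qquad \operatorname{block}(x)=\lfloor M(x)\rfloor .$$

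We have $\mu\le1$ everywhere and $\mu=1$ on $B$. So the blocks are numbered $1,2,\dots$ without gaps, there are at most $2|B|$ of them, and every point of $B$ starts one. For each block, store its first point $u$ and the pointer to $\pi(u)$.

Let $x$ lie in the block that starts at $u$. Every $y\in(u,x]$ is outside $B$, so $\pi(y)=\pi(u)+y-u$ and $\mu(\pi(y))=2\mu(y)$. The first equation gives $\pi(x)$. Together they give

$$0\le M(\pi(x))-M(\pi(u))=2\bigl(M(x)-M(u)\bigr)<2 .$$

Hence $\pi(x)$ lies in the block of $\pi(u)$ or in one of the next two. Two comparisons decide which. ∎

We apply Lemma 2 twice.

- By (F2), it applies to $LF$, with $B$ the first and last rows of all runs. This gives $N\le4r$ blocks of rows. Each lies inside a run, and we store its letter. The first row of a block is called a *head*.
- By (F3), it applies to $\phi$, with $B=\{SA[p]:p\text{ starts a run}\}$. This gives at most $2r$ blocks of positions.

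The *record* of a row $p$ consists of the pointer to $p$ and the pointer to $SA[p]$. **From the record of $p$ we obtain $L[p]$ and the record of $LF(p)$ in $O(1)$ time.** Lemma 2 updates the first pointer. The position decreases by one, so it stays in its block or enters the cyclically preceding one.

We store the records of all heads. The *state* of a string $X$ with $I(X)\neq\emptyset$ is the pair of records of the first and last rows of $I(X)$.

## 4. One backward step, in two ways

Let $k(X)$ be the number of heads in $I(X)$.

**Lemma 3.** *With $O(r)$ words, given $X$, its state and a letter $c$, we can compute the state of $cX$, or find that $I(cX)$ is empty, in either of two ways:*

- *by a scan, in $O(1+k(X)/w)$ time;*
- *by a descent, in $O(1+|X|)$ time.*

*Proof.* Let $I(X)=[a,b]$, and let $H$ be the set of heads in $[a,b]$ with letter $c$. Each method below returns at most two heads. These are $\min H$ and $\max H$ whenever $H\ne\emptyset$.

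This suffices. In (F1), the row $a'$ is $a$ or the first row of a run, and $b'$ is $b$ or the last row of a run. First and last rows of runs are heads. So take $a$, $b$ and the returned heads, and discard those that lie outside $[a,b]$ or have a letter other than $c$. If none remains, $I(cX)$ is empty. Otherwise the smallest and largest are $a'$ and $b'$, and we apply $LF$ to their records.

*Scan.* Divide the heads, in order, into groups of $w$. For each group and each letter occurring in it, store in a dictionary the $w$-bit mask of the group's heads with that letter. There are at most $N$ masks.

The pointers to $a$ and $b$ give the range of heads in $[a,b]$. It meets at most $2+k(X)/w$ groups. Look up their masks for $c$, clear the bits outside the range, and return the first and last heads that remain.

(The operation $x\mathbin{\&}(-x)$ isolates the lowest set bit of a mask $x$, and a dictionary with $N$ keys maps the group and this bit to the head. Mirrored copies of the masks give the highest set bit in the same way.)

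*Descent.* Store the compact trie of the $N$ strings $L[h]\,R_h$, where $h$ ranges over the heads. Keep only the first letter of each edge. Each node stores its string depth and the heads at its lexicographically first and last leaves. Leaves have infinite depth.

Start at the root. At a node of depth $j<|cX|$, follow the edge whose first letter is $(cX)[j]$, indexing from 0. If there is no such edge, return nothing. On reaching a node of depth at least $|cX|$, return its two heads.

The trie strings with prefix $cX$ are exactly those of the heads in $H$, and they appear in the order of these heads. So if $H\neq\emptyset$, the descent ends at the node whose leaves are $H$, and returns $\min H$ and $\max H$. ∎

## 5. Checkpoints

**Lemma 4.** *There is a set of $O(r)$ strings with nonempty intervals, called checkpoints and including the empty string, with the following properties. Let $P$ have length $m\le n$, and let $Y$ be its longest suffix that is a checkpoint.*

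1. *The sum of $k(X)$ over the suffixes $X$ of $P$ longer than $Y$ is at most $wm$.*
2. *With $O(r)$ words, we can find $|Y|$ and the state of $Y$ in $O(m)$ time.*

*Proof.* The strings of length at most $n$ with nonempty intervals form a tree, in which the parent of $cX$ is $X$. Give each nonempty string $X$ the weight $k(X)/|X|$. Strings of the same length have disjoint intervals, so their values $k(X)$ sum to at most $N$. The total weight is therefore at most

$$\sum_{\ell=1}^{n}\frac N\ell\le N(1+\ln n)=O(Nw).$$

Process the nonempty strings from the leaves upward. The *load* of $X$ is its own weight plus the loads of those of its children that are not checkpoints. Make $X$ a checkpoint if its load exceeds $w$. Finally, make the empty string a checkpoint.

Each weight contributes to the load of at most one checkpoint. Hence there are $O(N)=O(r)$ checkpoints.

*Property 1.* Suffixes with empty intervals have $k(X)=0$. The other suffixes longer than $Y$, if there are any, form a downward path containing no checkpoint. All their weights contribute to the load of the top node of this path, which is at most $w$. Therefore

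$$\sum_X k(X)\le m\sum_X\frac{k(X)}{|X|}\le mw .$$

*Property 2.* Store the compact trie of the checkpoints read from right to left, with each checkpoint's state at its node. An edge leads from a string $X$ to a string $UcX$, and its first letter $c$ is in the dictionary.

To represent the rest of the label, store $|U|$ and the record of one row that is preceded by $U$ in the cyclic text. Such a row exists because $I(UcX)\ne\emptyset$. Repeated $LF$ steps from this record spell $U$ from right to left, in $O(1)$ time per letter.

The trie thus takes $O(r)$ words. Follow $P$ in it from right to left, letter by letter, for as long as possible. This takes $O(m)$ time, and the last checkpoint reached is $Y$. ∎

## 6. Proof of Theorem 1

Store the structures of Sections 3–5, which take $O(r)$ words. Given $P$, do the following, and stop with $occ=0$ if an interval becomes empty.

1. Find the longest checkpoint $Y$ that is a suffix of $P$, and its state.
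2. If $Y\ne P$, prepend the next letter of $P$ by one descent.
3. Prepend all remaining letters by scans.

Steps 1 and 2 take $O(m)$ time by Lemmas 4 and 3. Every scan in step 3 starts from a different suffix $X$ longer than $Y$. By Lemma 4, the scans take total time

$$O\Bigl(m+\frac1w\sum_X k(X)\Bigr)=O(m).$$

We now have the state of $P$. If $I(P)=[a,b]$, then $occ=b-a+1$. The record of $b$ contains the pointer to $SA[b]$. Applying $\phi$ to it $b-a$ times yields $SA[b-1],\dots,SA[a]$, in $O(1)$ time each by Lemma 2. ∎

## 7. Supplement: packed patterns

Let $\sigma\ge2$ and $d=\max(1,\lfloor w/\lceil\log\sigma\rceil\rfloor)$. Suppose $P$ is given with $d$ letters per word, with earlier letters in more significant bits. Theorem 3 of [1] counts in $O(\lceil m/d\rceil)$ time and locates in $O(occ)$ time, using $O(rd\lambda)$ words. Our proof adapts and removes the factor $\lambda$.

We need one more published tool, which [1] also uses for this purpose.

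**Prefix search** [14]. *Any $t$ binary keys of a common length $O(w)$ can be stored in $O(t)$ words so that, given a prefix of at least one key, the interval of ranks of the keys with that prefix is found in $O(1)$ time.*

We also store the sorted keys. One comparison then detects a query that is a prefix of no key.

**Theorem 5.** *With $O(rd)$ words, we can count the occurrences of a packed pattern in $O(\lceil m/d\rceil)$ time and then report them in $O(1)$ time each.*

*Proof.* Call a string of $d$ letters a *chunk*. Cut every finite string, from the left, into chunks and a possibly empty *tail* of fewer than $d$ letters. Call a suffix of $P$ *aligned* if it is obtained by removing whole chunks. We repeat the construction with chunks in place of letters.

*Records.* Replace $LF$ by $LF^d$, and replace $L[p]$ by the chunk $L_d[p]$ that precedes row $p$. Since $R_{LF^d(p)}=L_d[p]\,R_p$, facts (F1) and (F2) hold for chunks.

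If none of $p,LF(p),\dots,LF^{d-1}(p)$ starts a run of $L$, repeated use of the original (F2) gives $L_d[p-1]=L_d[p]$. So $L_d$ has at most $rd$ runs, and now $N\le4rd$.

The blocks for $\phi$ are unchanged. For each position $i$ among the first $d$ of its block, store the pointer to $(i-d)\bmod n$. For every other $i$, the position $i-d$ is in the same block. So records are still updated in $O(1)$ time, using $O(rd)$ words.

*Scans.* Divide the groups, in order, into batches of $w$. For each batch and each chunk $c$ occurring in it, store the mask of those groups that have a mask for $c$. This adds at most $N$ masks. Treat the two end groups of a scan directly, and use the new masks to find the first and last groups between them that contain $c$. A scan now takes $O(1+k(X)/w^2)$ time.

*Descents.* Build the trie over chunks, and descend until the depth in letters is at least $|cX|$. The last branching decision may have to be made on the tail of $cX$. In that case, prefix search on the keys (node, first chunk of an edge) gives the range of matching children. Return the first leaf of the first child and the last leaf of the last child, or nothing if the range is empty. A descent takes $O(1+|X|/d)$ time.

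*Checkpoints.* Let the parent of $cX$ be $X$, where $c$ is a chunk. This gives a forest whose roots are the strings shorter than $d$. Use the same weights and the same load rule as in Lemma 4. The same proof gives $O(N)$ checkpoints. It also gives $\sum k(X)\le wm$ over the aligned suffixes longer than the longest aligned checkpoint, or over all aligned suffixes if none is a checkpoint.

The checkpoint trie reads the tail, together with its length, as one symbol, and then reads chunks from right to left. After the first symbol of an edge, its label consists of chunks and is spelled by $LF^d$. So the longest aligned checkpoint, if there is one, is found in $O(\lceil m/d\rceil)$ time.

If there is none, we start from the tail $Z$ of $P$. The chunks with nonempty intervals are the values of $L_d$, so there are at most $rd$ of them. Store their states and a prefix search structure on them. The first and last chunks with prefix $Z$ give the state of $Z$ in $O(1)$ time. If no chunk has this prefix, then $occ=0$.

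*Query.* From the starting state, make one descent and then scans, as in Section 6. The total time is $O(\lceil m/d\rceil+wm/w^2)$, which is $O(\lceil m/d\rceil)$ because $d\le w$. Locating is unchanged. ∎
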